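\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{cond}[equation]{Condition}
\newtheorem{rmk}[equation]{Remark}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cN}{\mathcal{N}}

\title{Complex-Time Singularities of Anharmonic\\ Newtonian Systems and Operator Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Newton's equation $\ddot q=-\nabla U(q)$ in $\R^n$ for a real analytic potential which is not a polynomial of degree at most two. We prove that almost every trajectory has a singularity at a finite complex time. If $U$ is entire, this holds on every energy surface; in particular, Forstneri\v{c}'s incompleteness theorem for one degree of freedom extends to real potentials in all dimensions. For potentials which continue analytically off an analytic subset of $\C^n$, we prove the {\em universal operator growth hypothesis} for these classical systems, in terms of moments and of geometric means of Lanczos coefficients. It follows that the power spectrum of a generic coordinate in a compactly supported, absolutely continuous ensemble has an exactly exponential tail. No genericity or chaoticity of the system is assumed.
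\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

In 1981 U. Frisch and R. Morf \cite{fm} explained the high frequency behaviour of a nonlinear analytic system by the singularities of its solutions in complex time. Their argument predicts an exponential decay of the power spectrum, which has often been observed numerically (cf.\ Sigeti \cite{si}). Parker, Cao, Avdoshkin, Scaffidi and Altman \cite{pa} made a closely related prediction, the {\em universal operator growth hypothesis}. It was formulated for quantum many-body systems and also discussed for classical ones. It says that the Lanczos coefficients $b_k$ of an observable grow linearly in $k$, so that the $k$-th time derivative has size $k^k$ up to exponential factors.

For a classical system on a compact invariant set, the upper bounds in these predictions follow from Cauchy's inequalities. The difficulty is the lower bound: one must at least know that singularities exist. Nonlinearity alone does not guarantee this, even for Hamiltonian systems (see \S\ref{ex}). We consider the question for Newton's equation
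\begin{equation}\label{newton}
\ddot q=-\nabla U(q),\qquad q\in\R^n .
\end{equation}
For $n=1$, F. Forstneri\v{c} \cite[Corollary 7.4]{fo} proved that an equation $\ddot z=f(z)$ with $f$ entire is complete on $\C^2$ only if $f$ is affine. His proof uses the complex energy curves. For a polynomial $U$ in any dimension, singular solutions are suggested by the classical straight line solutions of the highest homogeneous part (cf.\ Yoshida \cite{yo}). On the quantum side, lower bounds for particular spin models were obtained by Bouch \cite{bo} and Cao \cite{ca}. We know of no earlier result which covers arbitrary transcendental potentials when $n\ge2$.

We show that {\em the harmonic oscillator is the only exception} (Theorem \ref{ae}). We then prove the predicted growth, in geometric mean, for a class which contains all polynomial, trigonometric, Toda, Lennard-Jones and Coulomb potentials (Theorem \ref{growth} and Corollary \ref{lanc}).

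There are two steps. First, a single complex solution which can be continued {\em around} a singularity bounds the radius of convergence at almost all initial points, and also gives a lower bound for $P(d/dt)$ for every monic polynomial $P$ (Theorem \ref{est}). Second, such a solution exists (Theorem \ref{wind}). Near a point of maximum modulus an entire function looks like $e^{\zeta\cdot q}$, but this is of no use when $\zeta\cdot\zeta=0$, and for a harmonic function $U$ no other $\zeta$ occurs. We overcome this by maximizing over convex bodies with a sharp edge along $\R^n$.

All proofs are in \S2. In \S3 we show by examples that the main hypotheses are needed.

\subsection{Main results}

\subsubsection{The radius $\rho(a,u)$ and winding functions}

Let $X$ be a connected complex manifold, let $V$ be a holomorphic vector field on $X$ with local flow $\Phi_t$, and let $u$ be a holomorphic function on $X$. For $a\in X$ we denote by $\rho(a,u)\in(0,\infty]$ the radius of convergence of
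\[
u(\Phi_t(a))=\sum_{k\ge0}V^ku(a)\,\frac{t^k}{k!}.
\]

Paths $\gamma:[0,L]\to\C$ are taken piecewise $C^1$ with non-vanishing derivative. A {\em solution along $\gamma$} is a continuous, piecewise $C^1$ map $x:[0,L]\to X$ with $x'=\gamma'\,V(x)$. When $\gamma$ is closed we do not require that $x(L)=x(0)$.

\begin{defn}\label{defw}
We call $u$ {\em winding} if there are a closed path $\gamma$, a solution $x$ along $\gamma$ and a polynomial $R$ such that the {\em moment}
\[
\int_\gamma R(t)\,u(x)\,dt:=\int_0^L R(\gamma(\tau))\,u(x(\tau))\,\gamma'(\tau)\,d\tau
\]
is not zero.
\end{defn}

Throughout, pluripolar means locally pluripolar.

\begin{thm}\label{est}
Assume that $u$ is winding.
\begin{enumerate}
\item[{\rm(i)}] The set $\{a\in X:\rho(a,u)=\infty\}$ is pluripolar.
\item[{\rm(ii)}] Let $\mu$ be a positive Borel measure on $X$ which is not carried by a pluripolar set. Then there is $c>0$ such that
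\begin{equation}\label{low}
\|P(V)u\|_{L^2(\mu)}\ge(ck)^k
\end{equation}
for every $k\ge1$ and every monic polynomial $P\in\C[z]$ of degree $k$.
\end{enumerate}
\end{thm}

\subsubsection{Newton's equation in complex time}

We write $z\cdot w=\sum z_jw_j$ for the {\em bilinear} product on $\C^n$, and $|z|$ for the Euclidean norm. An entire function is {\em real} if it takes real values on $\R^n$. A potential is {\em anharmonic} if it is not a polynomial of degree at most $2$. To \eqref{newton} we attach
\[
H=\tfrac12\,p\cdot p+U(q),\qquad V=p\cdot\partial_q-\nabla U\cdot\partial_p .
\]
Positive masses are reduced to this form by a real linear change of coordinates.

\begin{thm}\label{wind}
Let $U$ be a real entire anharmonic potential on $\C^n$, and let $E\in\R$. Then \eqref{newton} has a complex solution of energy $E$ along a closed path, for which some coordinate $q_j$ has a non-zero moment. The gradient equation $\dot q=-\nabla U(q)$ also has a solution along a closed path with a non-zero moment.
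\end{thm}

The moments of an entire solution vanish, and affine vector fields are complete. Hence we get:

\begin{cor}
For a real entire $U$, the vector field $V$ on $\C^{2n}$ is complete in complex time if and only if $U$ is a polynomial of degree at most $2$. The same is true of $\nabla U$ on $\C^n$.
\end{cor}

Let $\Sigma_E$ denote the set of real points with $H=E$ and $dH\ne0$, equipped with its surface measure.

\begin{thm}\label{ae}
Let $U$ be a real analytic anharmonic potential on a domain $D\subset\R^n$. Then for almost every initial point in $D\times\R^n$, the solution of \eqref{newton} does not extend to an entire function of $t$. If $U$ is entire, the same holds for almost every point of $\Sigma_E$, for every $E\in\R$.
\end{thm}

\subsubsection{Operator growth and power spectra}

For the quantitative statement we exclude natural boundaries.

\begin{cond}\label{cont}
There is an analytic subset $A\subsetneq\C^n$, possibly empty, such that the germ of $U$ at each point of $D\setminus A$ continues analytically along every path in $\C^n\setminus A$.
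\end{cond}

\begin{thm}\label{growth}
Let $U$ be a real analytic anharmonic potential on a domain $D\subset\R^n$, and let $\mu$ be a probability measure. Assume one of the following:
\begin{enumerate}
\item[{\rm(a)}] $U$ satisfies Condition \ref{cont}, and $\mu$ is absolutely continuous on $D\times\R^n$;
\item[{\rm(b)}] $U$ is entire, $D=\R^n$, and $\mu$ is absolutely continuous on some $\Sigma_E$.
\end{enumerate}
Then for every $\ell\in\R^n$ outside a proper linear subspace, the observable $u=\ell\cdot q$ satisfies \eqref{low} with some $c>0$.
\end{thm}

Suppose that all $V^ku$ belong to $L^2(\mu)$. Let $d_k$ be the minimum of $\|P(V)u\|_{L^2(\mu)}$ over monic $P$ of degree $k$. The {\em Lanczos coefficients} are $b_k=d_k/d_{k-1}$. When $iV$ is symmetric on the span of the $V^ku$, they are the off-diagonal entries of its Jacobi matrix, as in \cite{pa}. If $\mu$ is invariant, the {\em power spectrum} of $u$ is the positive measure $S$ on $\R$ defined by
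\[
\int (u\circ\Phi_t)\,u\,d\mu=\int e^{i\omega t}\,dS(\omega),\qquad t\in\R .
\]

\begin{cor}\label{lanc}
Let $U,\mu,u$ be as in Theorem \ref{growth}, with all $V^ku\in L^2(\mu)$. There are constants $c,C>0$ with the following properties.
\begin{enumerate}
\item[{\rm(i)}] $(b_1\cdots b_k)^{1/k}\ge ck$ and $\|V^ku\|_{L^2(\mu)}^{1/k}\ge ck$ for all $k\ge1$.
\item[{\rm(ii)}] If $\mu$ has compact support in $D\times\R^n$, both quantities are at most $Ck$.
\item[{\rm(iii)}] If moreover $\mu$ is invariant, then for all large $\Omega$
\[
e^{-C\Omega}\le S(\{|\omega|\ge\Omega\})\le e^{-c\Omega}.
\]
\end{enumerate}
\end{cor}

\begin{rmk}
The strongest form of the hypothesis in \cite{pa} asks that $b_k/k$ converge. We do not prove this, and we make no claim about quantum or infinite systems. By (i), if the limit exists, it is positive.
\end{rmk}

\section{Proofs}

\subsection{Proof of Theorem \ref{est}}

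We use the following standard form of Hartogs' lemma. Dichotomies of this kind are a familiar tool in convergence problems of dynamics (cf.\ P\'erez-Marco \cite{pm}).

\begin{lem}\label{hart}
Let $v_\nu$ be functions on a connected complex manifold, each plurisubharmonic or identically $-\infty$, which are locally uniformly bounded above. If $v_\nu\to-\infty$ at every point of a non-pluripolar set, then $v_\nu\to-\infty$ locally uniformly.
\end{lem}

\begin{proof}
Otherwise a subsequence converges in $L^1_{\rm loc}$ to a plurisubharmonic function $v\not\equiv-\infty$, and $v$ is the upper regularization of the upper limit of this subsequence (\cite[Theorems 3.2.12 and 3.2.13]{ho}). By Bedford--Taylor \cite{bt}, the upper limit equals its regularization outside a pluripolar set. Thus it is $-\infty$ only on a pluripolar set.
\end{proof}

Next we apply Cauchy's inequalities along the flow, as in the argument of Cartan--Thullen (cf.\ Noguchi \cite[\S2.2]{no} for its form with vector fields). Let $K\subset X$ be compact. There is $0<\delta\le1$ such that $\Phi_t$ is defined near $K$ for $|t|\le\delta$. Hence, with some $M\ge1$,
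\begin{equation}\label{cauchy}
|V^ju|\le M\,j!\,\delta^{-j}\quad\hbox{on }K,\qquad j\ge0 .
\end{equation}
For $P(z)=\prod_{j=1}^k(z-\lambda_j)$ with $k\ge1$ we put
\[
[P]=\prod_{j=1}^k(k+|\lambda_j|)\ge k^k,\qquad v_P=\frac1k\log\frac{|P(V)u|}{[P]} .
\]
Since $j!\le k^j$ for $j\le k$, \eqref{cauchy} gives $|P(V)u|\le M\delta^{-k}[P]$ on $K$. So $v_P\le\log(M/\delta)$ on $K$ for all $P$.

The next lemma is a relative of Ostrowski's overconvergence theorem.

\begin{lem}\label{over}
If $v_{P_\nu}\to-\infty$ on a non-pluripolar set for some sequence $P_\nu$, then $u$ is not winding.
\end{lem}

\begin{proof}
Let $x$ be a solution along a closed path $\gamma:[0,L]\to\C$, parametrized by arc length. Take $K=x([0,L])$ in \eqref{cauchy}. By Lemma \ref{hart},
\[
\eta_\nu:=\max_K e^{v_{P_\nu}}\longrightarrow0 .
\]
Fix $\Lambda\ge2/\delta$. We write $P=P_\nu$, $k=\deg P$, and call a root $\lambda$ of $P$ {\em large} if $|\lambda|>\Lambda k$. Let $P_0$ be the monic polynomial formed with the other roots, let $l=\deg P_0$, and set
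\[
w=\prod_{\lambda\ {\rm large}}\Bigl(1-\frac V\lambda\Bigr)u .
\]
The sum of $1/|\lambda|$ over the large roots is at most $1/\Lambda$. So their $j$-th elementary symmetric function is at most $\Lambda^{-j}/j!$, and \eqref{cauchy} yields
\begin{equation}\label{wu}
|w-u|\le M\sum_{j\ge1}(\delta\Lambda)^{-j}\le\frac{2M}{\delta\Lambda}\quad\hbox{on }K .
\end{equation}
Furthermore, on $K$,
\[
|P_0(V)w|=\frac{|P(V)u|}{\prod_{\rm large}|\lambda|}\le(2\eta_\nu)^k(2\Lambda k)^l .
\]

Along $\gamma$ the operator $V$ acts as $d/dt$. Let $g$ be the entire solution of $P_0(d/dt)g=0$ with $g^{(j)}(\gamma(0))=V^jw(x(0))$ for $j<l$; if $l=0$, let $g=0$. Then $w\circ x-g\circ\gamma$ is obtained from $(P_0(V)w)\circ x$ by applying, for each root $\lambda$ of $P_0$, the operator
\[
f\longmapsto\int_0^\tau e^{\lambda(\gamma(\tau)-\gamma(\sigma))}f(\sigma)\gamma'(\sigma)\,d\sigma .
\]
Its kernel has modulus at most $e^{\Lambda k(\tau-\sigma)}$. Therefore
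\[
|w\circ x-g\circ\gamma|\le e^{\Lambda kL}\,\frac{L^l}{l!}\,(2\eta_\nu)^k(2\Lambda k)^l\le\bigl(2\eta_\nu e^{3\Lambda L}\bigr)^k .
\]
For fixed $\Lambda$ this tends to $0$ as $\nu\to\infty$. Since $\Lambda$ is arbitrarily large, \eqref{wu} shows that $u\circ x$ is a uniform limit of functions $g\circ\gamma$ with $g$ entire. By Cauchy's theorem all its moments vanish.
\end{proof}

We now prove the theorem. If $\rho(a,u)=\infty$, then $v_{z^k}(a)\to-\infty$ as $k\to\infty$. Thus (i) follows from Lemma \ref{over}.

If (ii) fails, there are monic $P_\nu$ of degrees $k_\nu\ge1$ with
\[
\|P_\nu(V)u\|_{L^2(\mu)}\le(4^{-\nu}k_\nu)^{k_\nu}\le4^{-\nu k_\nu}[P_\nu].
\]
By Chebyshev's inequality, $\mu(\{v_{P_\nu}>-\nu\log2\})\le4^{-\nu}$. By the Borel--Cantelli lemma, $v_{P_\nu}\to-\infty$ at $\mu$-almost every point, hence on a non-pluripolar set. This contradicts Lemma \ref{over}. \qed

\subsection{Proof of Theorem \ref{wind}}

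\subsubsection{A closed class of potentials}

Let $\cN$ be the set of entire functions $W$ on $\C^n$, not necessarily real, with the following property: for every solution of
\[
\ddot q=-\nabla W(q),\qquad\tfrac12\,\dot q\cdot\dot q+W(q)=0
\]
along a closed path, all moments of all coordinates $q_j$ vanish. We have to show that $U-E\notin\cN$.

\begin{lem}\label{class}
\begin{enumerate}
\item[{\rm(i)}] If $W\in\cN$, $a\in\C^n$ and $c,\lambda\in\C\setminus\{0\}$, then $cW(a+\lambda z)\in\cN$.
\item[{\rm(ii)}] $\cN$ is closed under locally uniform convergence.
\item[{\rm(iii)}] Let $\alpha\in\C^n$, $\alpha\cdot\alpha=1$, and suppose that $\nabla W(s\alpha)\in\C\alpha$ for all $s\in\C$. If $W(s\alpha)=ce^{bs}$ with $bc\ne0$, or $W(s\alpha)=cs^d$ with $c\neq0$ and $d\ge3$, then $W\notin\cN$.
\item[{\rm(iv)}] If $ce^{\zeta\cdot z}\in\cN$ with $c\ne0$, then $\zeta\cdot\zeta=0$.
\end{enumerate}
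\end{lem}

\begin{proof}
(i) Choose $\theta$ with $\theta^2=c\lambda^2$. If $z(t)$ is a solution of energy zero for $cW(a+\lambda z)$, then $a+\lambda z(t/\theta)$ is one for $W$. Constants have zero moments.

(ii) Let $W_\nu\to W$ with $W_\nu\in\cN$, and take a solution of energy zero for $W$ along a closed path. By Hurwitz's theorem, its initial point is a limit of points of energy zero for $W_\nu$. For large $\nu$ the corresponding solutions exist along the same path, and they converge uniformly. Their moments vanish, hence so do those of the limit.

(iii) Put $w(s)=W(s\alpha)$. Then $\nabla W(s\alpha)=w'(s)\alpha$. So every non-constant solution of $\frac12\dot s^2+w(s)=0$ gives a solution $q=s\alpha$ of energy zero. In the two cases we take
\begin{align*}
s&=\beta-\frac2b\log t, & ce^{b\beta}&=-2/b^2,\\
s&=\beta t^{-\sigma},\quad\sigma=\frac2{d-2}, & c\beta^{d-2}&=-\sigma^2/2,
\end{align*}
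and continue them once along the unit circle from $t=1$. We have $\int\log t\,dt=2\pi i$. If $\sigma$ is not an integer, then $\int t^{-\sigma}dt\ne0$. If it is an integer, then $\int t^{\sigma-1}t^{-\sigma}dt=2\pi i$.

(iv) If $\zeta\cdot\zeta=b^2\ne0$, then (iii) applies with $\alpha=\zeta/b$.
\end{proof}

We write $z=x+iy$ with $x,y\in\R^n$. The following lemma treats the limit which will appear at the sharp edge.

\begin{lem}\label{edge}
Let $\alpha\in\R^n$ be a unit vector. Let $W$ be a real entire function with
\[
|W(z)|\le e^{\alpha\cdot x+2|y|},\qquad|W(0)|=1 .
\]
Then $W\notin\cN$.
\end{lem}

\begin{proof}
Suppose that $W\in\cN$. Put $g(z)=W(z)e^{-\alpha\cdot z}$ and
\[
m(y)=\log\sup_{x\in\R^n}|g(x+iy)| .
\]
The function $m$ is finite, and it is convex by the three lines theorem. Also $m(0)=0$ and $m(y)\le2|y|$, so $m$ is $2$-Lipschitz. The increasing limit $h(y)=\lim_{r\to\infty}m(ry)/r$ is convex and Lipschitz, with $h(0)=0$ and $m\le h$.

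Let $y_0$ be a point where $h$ is differentiable, and put $\xi=\nabla h(y_0)$. For $\epsilon>0$ and $r\ge1/\epsilon$, convexity gives
\[
m(ry_0+y)-m(ry_0)\le\frac{m(ry_0+\epsilon ry)-m(ry_0)}{\epsilon r}.
\]
Letting first $r\to\infty$ and then $\epsilon\to0$, we obtain
\begin{equation}\label{slope}
\limsup_{r\to\infty}\,\bigl(m(ry_0+y)-m(ry_0)\bigr)\le\xi\cdot y .
\end{equation}
Choose $a_r\in\R^n+iry_0$ with $|g(a_r)|\ge\frac12e^{m(ry_0)}$. The functions $W(a_r+z)/W(a_r)$ belong to $\cN$, equal $1$ at the origin, and are bounded in modulus by
\[
2\exp\bigl(\alpha\cdot x+m(ry_0+y)-m(ry_0)\bigr).
\]
They form a normal family. By \eqref{slope}, any limit as $r\to\infty$ is bounded by $2|e^{(\alpha-i\xi)\cdot z}|$. By Liouville's theorem it equals $e^{(\alpha-i\xi)\cdot z}$. Lemma \ref{class} (ii), (iv) now give $(\alpha-i\xi)\cdot(\alpha-i\xi)=0$. The imaginary part of this equation says that $\alpha\cdot\xi=0$.

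Thus $\alpha\cdot\nabla h=0$ almost everywhere, so that $h$ is constant in the direction $\alpha$. Hence $m(s\alpha)\le h(s\alpha)=0$ for real $s$. This means that $|g(x+\lambda\alpha)|\le1$ for $x\in\R^n$ and $\lambda\in\C$. By Liouville's theorem and the identity theorem, $g$ is invariant under translation by $\C\alpha$.

On $\R^n$ the function $g$ is real, $|g|\le1$, and $g(0)=\pm1$. So $\nabla g$ vanishes at $0$, and therefore on $\C\alpha$. It follows that $W(s\alpha)=\pm e^s$ and $\nabla W(s\alpha)=\pm e^s\alpha$. This contradicts Lemma \ref{class} (iii).
\end{proof}

\subsubsection{Rescaling}

Put $F=U-E$, and suppose that $F\in\cN$.

{\bf (a)} Let $F$ be a polynomial of degree $d\ge3$. Its highest homogeneous part $F_d=\lim_{R\to\infty}R^{-d}F(Rz)$ belongs to $\cN$. Let $\alpha$ maximize $|F_d|$ on the real unit sphere. Then $F_d(\alpha)\ne0$, and $\nabla F_d(\alpha)\in\R\alpha$ because $F_d$ is real. By homogeneity, this contradicts Lemma \ref{class} (iii).

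{\bf (b)} Let $F$ be transcendental. We rescale at a weighted maximum, in the manner of Wiman--Valiron and Zalcman (cf.\ \cite{ha}, \cite{za}), using the real norm
\[
\|z\|=|z|+2|y| .
\]
Let $M(R)=\max_{\|z\|\le R}|F|$. As $F$ does not have polynomial growth, there are $R_\nu>0$ with
\[
A_\nu:=\log M(2R_\nu)-\log M(R_\nu)\longrightarrow\infty .
\]
Put $F_\nu(z)=F(R_\nu z)$, and let $z_\nu$ maximize
\[
\log|F_\nu(z)|-\frac{A_\nu}{3-\|z\|},\qquad\|z\|<3 .
\]
This expression is at most $\log M(R_\nu)-A_\nu/3$ for $\|z\|\le1$, and it is at least $\log M(R_\nu)$ at some point with $\|z\|\le2$. Hence $1<\|z_\nu\|<3$. We set
\[
\delta_\nu=3-\|z_\nu\|\in(0,2),\qquad N_\nu=A_\nu/\delta_\nu^2,\qquad w_\nu=N_\nu z_\nu .
\]
Then $|w_\nu|\to\infty$. Define
\[
G_\nu(z)=\frac{F_\nu(z_\nu+z/N_\nu)}{|F_\nu(z_\nu)|}\in\cN,\qquad s_\nu(z)=\|w_\nu+z\|-\|w_\nu\| .
\]
We have $|s_\nu(z)|\le\|z\|$ and
\[
3-\|z_\nu+z/N_\nu\|=\delta_\nu\bigl(1-s_\nu(z)\delta_\nu/A_\nu\bigr).
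\]
On any compact set this is positive for large $\nu$, and the maximality of $z_\nu$ gives
\begin{equation}\label{gb}
\log|G_\nu(z)|\le\frac{s_\nu(z)}{1-s_\nu(z)\delta_\nu/A_\nu}=s_\nu(z)+o(1).
\end{equation}
Passing to a subsequence, we may assume that $G_\nu\to G\in\cN$ with $|G(0)|=1$, and that $w_\nu/|w_\nu|\to\alpha+i\beta$ with $\alpha,\beta\in\R^n$. Then
\[
|w_\nu+z|-|w_\nu|\longrightarrow\alpha\cdot x+\beta\cdot y .
\]
Put $\eta_\nu=\operatorname{Im}w_\nu$. After taking a further subsequence we are in one of two cases.

{\bf (b1)} $|\eta_\nu|\to\infty$ and $\eta_\nu/|\eta_\nu|\to\kappa$. Here $\beta=|\beta|\kappa$. By \eqref{gb},
\[
|G(z)|\le|e^{\zeta\cdot z}|,\qquad\zeta=\alpha-i(|\beta|+2)\kappa .
\]
So $G$ is a non-zero multiple of $e^{\zeta\cdot z}$. But $\operatorname{Re}(\zeta\cdot\zeta)=|\alpha|^2-(|\beta|+2)^2<0$, contrary to Lemma \ref{class} (iv).

{\bf (b2)} $\eta_\nu\to\eta\in\R^n$. Here $\beta=0$ and $|\alpha|=1$. The functions $G_\nu(z-i\eta_\nu)$ are real. Hence so is
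\[
W(z)=e^{2|\eta|}G(z-i\eta)\in\cN .
\]
By \eqref{gb}, $|W(z)|\le e^{\alpha\cdot x+2|y|}$, with equality at $z=i\eta$.

Suppose that $\eta\ne0$, and put $\kappa=\eta/|\eta|$. The function $W(\lambda\kappa)e^{-(\alpha\cdot\kappa-2i)\lambda}$ has modulus at most $1$ for $\operatorname{Im}\lambda>0$, and modulus $1$ at $\lambda=i|\eta|$. So it is a non-zero constant. This is impossible, since $W(\lambda\kappa)$ is real for all real $\lambda$. Thus $\eta=0$, and we have a contradiction to Lemma \ref{edge}.

This proves the assertion for Newton's equation.

{\bf (c)} For the gradient equation we define $\cN$ by all solutions of $\dot q=-\nabla W$, with no condition on the energy. Lemma \ref{class} remains valid. In (i) we take $\theta=c\lambda^2$, and in (ii) we keep the initial point fixed. In (iii) we use $s=\beta-b^{-1}\log t$ and $s=\beta t^{-1/(d-2)}$ with suitable constants $\beta$. The rest of the proof used only Lemma \ref{class}. \qed

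\subsection{Proofs for real trajectories}

We recall that a set of positive measure in $\R^N$ is not pluripolar in $\C^N$. The same is then true in a real analytic, maximally totally real submanifold of a complex manifold.

\subsubsection{Entire potentials}\label{entire}

Let $U$ be real, entire and anharmonic. By Theorem \ref{wind}, some $q_j$ is winding on $X=\C^{2n}$. Moments are linear in the observable. Hence the $\ell\in\R^n$ for which $\ell\cdot q$ is not winding form a proper linear subspace. Theorem \ref{est} now gives the assertions of Theorems \ref{ae} and \ref{growth} in the full phase space.

For an energy surface we use the complex manifold
\[
X_E=\{(q,p)\in\C^{2n}:H=E,\ dH\ne0\}.
\]
It contains $\Sigma_E$ as a real analytic, maximally totally real submanifold, and $V$ is tangent to it. The solution of Theorem \ref{wind} is not an equilibrium, so it lies in $X_E$.

The part of $X_E$ where $U\ne E$ is dense, because the set $\{U=E,\ p\cdot p=0\}$ has dimension at most $2n-2$. This part is a fibre bundle over the connected set $\{U\ne E\}\subset\C^n$, with fibre $\{p\cdot p=1\}$. So $X_E$ is connected if $n\ge2$. If $n=1$, it is either connected or has two components, exchanged by $p\mapsto-p$. In the latter case, time reversal shows that $q$ is winding on both. Theorem \ref{est} gives the assertions on $\Sigma_E$.

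\subsubsection{Proof of Theorem \ref{ae}}

Extend $U$ holomorphically to a connected neighborhood $\tilde D\subset\C^n$ of $D$, and put $X=\tilde D\times\C^n$. Suppose that the real initial points with entire trajectories form a set of positive measure. By \eqref{cauchy} and Lemma \ref{hart}, for each $j$,
\[
\bigl(|V^kq_j|/k!\bigr)^{1/k}\longrightarrow0\quad\hbox{locally uniformly on }X .
\]
The function $V^{k+2}q_j$ is a polynomial in $p$ of degree at most $k$, whose homogeneous part of degree $k$ is $-(p\cdot\partial_q)^k\partial_jU$. Fix $q_0\in D$. Cauchy's inequality in $p$ gives
\[
\max_{|p|\le1}\bigl|(p\cdot\partial_q)^k\partial_jU(q_0)\bigr|\le\max_{|p|\le1}\bigl|V^{k+2}q_j(q_0,p)\bigr| .
\]
So the Taylor series of $\nabla U$ at $q_0$ converges on $\C^n$. Hence $U$ is the restriction of a real entire function, and we have a contradiction to \S\ref{entire}. \qed

\subsubsection{Proof of Theorem \ref{growth}}

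By \S\ref{entire}, it remains to treat case (a) when $U$ has no entire extension. The set $A\cap\R^n$ has measure zero. So there is a real ball $B\subset D\setminus A$, with center $q_0$, such that $\mu(B\times\R^n)>0$. Let $Y$ be the universal covering of $\C^n\setminus A$, and put $X=Y\times\C^n$. We lift $B$ to $Y$, continue $U$ from there to all of $Y$, and lift the restriction of $\mu$ to $B\times\R^n$. By Theorem \ref{est} and the linearity of moments, it suffices to show that some $q_j$ is winding on $X$.

There are $v\in\C^n$ and $j$ such that the germ $f(s)=\partial_jU(q_0+sv)$ is not entire. Indeed, otherwise Lemma \ref{hart}, applied to $\frac1k\log|T_k(v)|$ for the homogeneous Taylor terms $T_k$ of each $\partial_jU$, would show that $U$ is entire. The germ $f$ continues along all paths in $\C\setminus Z$, where $Z=\{s:q_0+sv\in A\}$ is closed and discrete.

Some branch of $f$ has a non-zero moment along some closed path $\gamma$ in $\C\setminus Z$. For if not, a primitive of $f$ would be single-valued, and hence so would $f$. The vanishing of the moments on small circles would then make all points of $Z$ removable.

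Consider along $\gamma$ the equation $Q''=-\epsilon^2\nabla U(Q)$ in $Y$. For $\epsilon=0$ it is solved by the lift of $q_0+sv$ which corresponds to the chosen branch. For small $\epsilon\ne0$, the solution with the same initial data exists along $\gamma$, and $\partial_jU(Q)$ still has a non-zero moment. Now $q(t)=Q(t/\epsilon)$ solves \eqref{newton} along $\epsilon\gamma$. Thus $V^2q_j=-\partial_jU$ is winding.

Finally, if a function $u$ is not winding, then neither is $Vu$. Indeed, if $x$ is a solution along a closed path, so is $\Phi_s\circ x$ for small $s$, and we may differentiate its moments at $s=0$. Therefore $q_j$ is winding. \qed

\subsubsection{Proof of Corollary \ref{lanc}}

We have $b_1\cdots b_k=d_k/d_0$ and $d_k\le\|V^ku\|_{L^2(\mu)}$. So (i) follows from \eqref{low}, and (ii) from \eqref{cauchy}.

For (iii), put $m_{2k}=\int\omega^{2k}dS=\|V^ku\|^2_{L^2(\mu)}$. By (i) and (ii),
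\[
(ck)^{2k}\le m_{2k}\le(Ck)^{2k},\qquad k\ge1 .
\]
Markov's inequality gives $S(\{|\omega|\ge eCk\})\le e^{-2k}$. For large $k$, the set $\{|\omega|<ck/2\}$ contributes at most $m_0(ck/2)^{2k}\le m_{2k}/2$ to $m_{2k}$. Hence, by the Cauchy--Schwarz inequality,
\[
S(\{|\omega|\ge ck/2\})\ge\frac{m_{2k}^2}{4m_{4k}}\ge\frac14\Bigl(\frac c{2C}\Bigr)^{4k}.
\]
Since the tail is monotone in $\Omega$, (iii) follows after changing the constants. \qed

\section{Examples and further remarks}\label{ex}

{\bf (a)} The potential must be real. Let $n=2$ and $U=g(q_1+iq_2)$, with $g$ any entire function. Then $z=q_1+iq_2$ and $w=q_1-iq_2$ satisfy
\[
\ddot z=0,\qquad\ddot w=-2g'(z).
\]
All solutions are entire. So Forstneri\v{c}'s theorem, which allows complex potentials for $n=1$, has no literal extension to $n\ge2$.

\smallskip
{\bf (b)} The kinetic energy must be definite. The real Hamiltonian $p_1p_2+g(q_1)$, with $g$ real entire, gives $\ddot q_1=0$ and $\ddot q_2=-g'(q_1)$. Again all solutions are entire. The same equations show that $-\nabla U$ cannot be replaced by an arbitrary real entire force.

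\smallskip
{\bf (c)} Exceptional trajectories and exceptional observables occur. For $U=\frac12(q_1^2+q_2^2)+q_1^2q_2^2$, the motions on the coordinate axes are harmonic. For a translation invariant potential, the center of mass moves linearly. On the other hand, suppose that $U$ is entire and invariant under a transitive group of permutations of the coordinates, as for a periodic Fermi--Pasta--Ulam or Toda chain. Then every $q_j$ is winding, and Corollary \ref{lanc} applies to each of them.

\smallskip
{\bf (d)} The statements on {\em every} energy surface do not extend to all potentials satisfying Condition \ref{cont}. For $U=2q^2\log q$ on $(0,\infty)$, the real solutions of energy zero are the entire functions $q=e^{-(t-t_0)^2}$.

\smallskip
{\bf (e)} The pendulum and the Toda chain are integrable, and they satisfy Corollary \ref{lanc}. Thus, for the classical ensembles considered here, exponential spectral tails and linear mean growth of $b_k$ detect anharmonicity. They do not distinguish chaotic from integrable motion.

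\end{document}
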